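\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{\bf Kerr/CFT Correspondence at Finite Temperature for Black Holes in Bertotti--Robinson and Other External Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Kerr/CFT correspondence for Kerr--Bertotti--Robinson (Kerr--BR) black holes from the extremal case to arbitrary temperature, with no expansion in the external field. The construction applies to stationary axisymmetric Einstein--Maxwell black holes in general surroundings, and it needs neither separability nor asymptotic conditions. We show that the part of the scalar wave operator that is singular at the two horizons is always an $SL(2,\mathbb{R})$ Casimir, which fixes two temperatures $T_L$ and $T_R$. The field equations between the horizons then force these temperatures to be the same functions of entropy, angular momentum $J$ and charge as for Kerr--Newman. At these temperatures the horizon Virasoro algebras have $c_L=c_R=12J$, and the Cardy formula gives the Bekenstein--Hawking entropy. Conical singularities only divide the central charges by the product of the two conical factors. Closed formulas are given for Kerr--BR, whose zero-temperature limit is the known extremal result, and for rotating black holes in combined Bertotti--Robinson and Melvin fields.
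\end{abstract}

\section{Introduction}
\label{sec:intro}

The entropy of a black hole is a quarter of its area whatever surrounds it. A microscopic account of this entropy should therefore survive when the black hole is placed in a strong external field. Exact Einstein--Maxwell solutions allow one to test this. The oldest rotating example is the Melvin--Kerr spacetime~\cite{ErnstWild}. A more recent one is the Kerr--Bertotti--Robinson (Kerr--BR) solution of Podolsk\'y and Ovcharenko~\cite{PO}. It has been generalized to independent charge~\cite{OP}, and the BR field has been combined with a Melvin field~\cite{AstorinoBRM}. The conserved charges and thermodynamics of the BR families are treated in~\cite{HCW,KOP,ZZC}.

The Kerr/CFT correspondence~\cite{GHSS,HMNS} obtains the entropy of an extremal black hole from a Virasoro algebra acting on its throat. It was applied to Melvin--Kerr in~\cite{SiahaanMelvin,AstorinoMelvin} and to Kerr--BR by Siahaan~\cite{Siahaan}, whose paper is our starting point. Extremal and near-extremal throats of the BR families were studied further in~\cite{SiahaanMeissner,Albalahi,Simple}. At extremality the outcome is controlled by rigidity, since a regular axisymmetric electrovacuum throat is always that of Kerr--Newman~\cite{LP,KL}. At nonzero temperature there is no such rigidity, and the external field does deform the horizon.

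For non-extremal Kerr, Castro, Maloney and Strominger read off two temperatures from a hidden conformal symmetry of the wave equation~\cite{CMS}. Haco, Hawking, Perry and Strominger then found horizon Virasoro algebras with $c_L=c_R=12J$~\cite{HHPS}, and both steps extend to Kerr--Newman~\cite{WangLiu,HPS}. In an external field each step meets an obstacle. The first relies on a separated radial equation that is close to hypergeometric, and has been carried out for weak Melvin fields or slow acceleration~\cite{SiahaanMelvin,SiahaanAcc}, and in a separable Kaluza--Klein model~\cite{SiahaanKK}. The massless Kerr--BR equation does separate~\cite{Gray,Zhou}, but it has extra singular points at $r=\pm i/B$, which are remote only for weak fields. The second step was generalized to all axisymmetric Killing horizons by Chen, Chua, Liu, Speranza and Torres~\cite{Chen}. There, however, the temperatures and hence the central charges are free parameters, and the authors leave open what fixes them.

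In this paper we determine these quantities for Einstein--Maxwell black holes in general stationary axisymmetric surroundings. For a regular axis the result is
\begin{equation}
c_L=c_R=12J,\qquad
T_{L,R}=\frac{1}{8\pi^2J}\left[S_{\rm BH}\pm\frac{\pi^2(4J^2+q^4)}{S_{\rm BH}}\right],
\label{eq:intro}
\end{equation}
where $q$ is the charge of the black hole and $J$ is its conserved angular momentum, including the electromagnetic part. The external field does not appear. The extremal Kerr--BR result of~\cite{Siahaan} is the limit $T_R\to0$ of one example. Another example settles the extension to Bertotti--Robinson--Melvin fields proposed there.

Two earlier ideas are essential. The first is that left and right temperatures are encoded in the pair of horizons, through their thermodynamics~\cite{CL,CR,CLZ} or through the monodromies of a separated radial equation~\cite{CLMR}. The second is the discovery by Ansorg and Hennig that the inner horizon of a distorted black hole is determined by the outer one, with a universal product of areas~\cite{AH,HA}. We free the first idea from separability, and we derive the horizon relations it requires from conservation laws in the interior.

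Section~\ref{sec:geometry} describes the Kerr--BR solution and the general class that we treat. Section~\ref{sec:relations} derives the relations between the two horizons. Section~\ref{sec:CFT} obtains the temperatures, central charges and Cardy entropy, and Section~\ref{sec:examples} evaluates them in BR and Melvin fields. After the conclusion, an Appendix gives the coordinate transformation that places Kerr--BR in the general class. We set $G=1$.

\section{Kerr--BR geometry and black holes with two horizons}
\label{sec:geometry}

The Kerr--BR solution~\cite{PO} has parameters $(M,a,B)$. It is convenient to define
\begin{equation}
I_1=1-\tfrac12B^2a^2,\qquad I_2=1-B^2a^2,\qquad \mu=\frac{M}{I_1},\qquad s=\sqrt{I_2\mu^2-a^2}.
\end{equation}
With $x=\cos\theta$ and $\Delta_x=1-x^2$, the metric is
\begin{equation}
\dd s^2=\frac1{\Omega^2}\left[-\frac{Q}{\rho^2}(\dd t-aC\Delta_x\dd\varphi)^2+\frac{\rho^2}{Q}\dd r^2+\frac{\rho^2}{P\Delta_x}\dd x^2+\frac{P\Delta_x}{\rho^2}\big(a\,\dd t-C(r^2+a^2)\dd\varphi\big)^2\right],
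\label{eq:KBR}
\end{equation}
where $\rho^2=r^2+a^2x^2$, $N=1+B^2r^2$, and
\begin{equation}
\Delta=I_2(r-\mu)^2-s^2N,\qquad Q=N\Delta,\qquad P=1+B^2s^2x^2,\qquad \Omega^2=N-B^2\Delta x^2 .
\end{equation}
The constant $C$, given by
\begin{equation}
C^{-1}=1+B^2s^2=I_2(1+B^2\mu^2),
\end{equation}
makes the axis regular when $\varphi$ has period $2\pi$. Up to a duality rotation, the gauge field is
\begin{equation}
A=\frac1B\,\re\!\left[\frac{\partial_r\Omega\,\big(a\,\dd t-C(r^2+a^2)\dd\varphi\big)-i\,\partial_x\Omega\,(\dd t-aC\Delta_x\dd\varphi)}{r+iax}+C\big(\Omega-\sqrt{I_2}\big)\dd\varphi\right].
\label{eq:KBRA}
\end{equation}

We take $M,a,s>0$ and $\eta\equiv1-B^2(a^2+s^2)>0$. Then $\Delta=\eta r^2-2I_2\mu r+a^2$ has two positive roots $r_\pm=(I_2\mu\pm s)/\eta$, and extremality is the limit $s\to0$. Writing $N_\pm=N(r_\pm)$, the surface gravities (both taken positive), angular velocities and areas are
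\begin{equation}
\kappa_\pm=\frac{sN_\pm}{r_\pm^2+a^2},\qquad
\Omega_\pm=\frac{a}{C(r_\pm^2+a^2)},\qquad
\cA_\pm=4\pi C\,\frac{r_\pm^2+a^2}{N_\pm}.
\label{eq:KBRdata}
\end{equation}

Only a few properties of this solution matter for our argument. Let $\Delta_y=y^2-1$ and $\Delta_u=1-u^2$, and consider source-free Einstein--Maxwell fields in the Weyl--Papapetrou form, written in spheroidal coordinates:
\begin{align}
\dd s^2&=-\frac{\sigma^2\Delta_y}{h}\dd t^2+h\Delta_u(\dd\varphi-\varpi\,\dd t)^2+\Sigma\left(\frac{\dd y^2}{\Delta_y}+\frac{\dd u^2}{\Delta_u}\right),
\label{eq:general}\\
A&=-\Phi\,\dd t+A_\varphi(\dd\varphi-\varpi\,\dd t).
\end{align}
Here $\sigma>0$ is a constant and $\varphi\sim\varphi+2\pi$. We call this a \emph{two-horizon solution} if the following conditions hold.
\begin{itemize}
\item[(R1)] The functions $h,\Sigma,\varpi,\Phi,A_\varphi$ of $(y,u)$ are smooth for $|u|\le1$ and $-1\le y<y_0$, with some $y_0>1$, and $h,\Sigma>0$ there.
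\item[(R2)] On each horizon $y=\pm1$, the quantities $\varpi=\Omega_\pm$, $\Phi=\Phi_\pm$ and $h\Sigma$ are constant.
\item[(R3)] On each half of the axis $u=\pm1$, the quantities $A_\varphi$ and $\sqrt{h/\Sigma}=\nu_{N,S}$ are constant.
\end{itemize}
Condition (R2) is the zeroth law. In (R3) the total angle around the axis is $2\pi\nu_{N,S}$, so strings and struts are allowed. We write $\nu=\nu_N\nu_S$, which equals one for a regular axis. Nothing is assumed for $y\ge y_0$, where the sources of the external field may lie. The horizon generators are $\xi_\pm=\partial_t+\Omega_\pm\partial_\varphi$, and \eqref{eq:general} gives
\begin{equation}
\cA_\pm=4\pi\sqrt{h\Sigma}\,\big|_{y=\pm1},\qquad \kappa_\pm\cA_\pm=4\pi\sigma .
\label{eq:kA}
\end{equation}

We call a two-horizon solution an \emph{immersed black hole} if a smooth one-parameter family of two-horizon solutions joins it to a Kerr--Newman black hole. This expresses the requirement that the external field can be switched off. In the Appendix we show that Kerr--BR satisfies (R1)--(R3) with $\sigma=Cs$ and $\nu_N=\nu_S=1$. Sending $B\to0$ at fixed $(a,s)$ keeps $\eta>0$, so Kerr--BR is an immersed black hole throughout the range above.

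\section{Relations between the inner and outer horizons}
\label{sec:relations}

We work on the square $\mathcal S=\{|y|\le1,\ |u|\le1\}$ between the horizons, oriented by $\dd y\wedge\dd u$. Define a linear operation on one-forms by
\begin{equation}
\star\dd y=\sigma\Delta_y\,\dd u,\qquad \star\dd u=-\sigma\Delta_u\,\dd y .
\end{equation}
It obeys $\alpha\wedge\star\alpha'=\alpha'\wedge\star\alpha$ and $\star\star=-W^2$, where $W^2=\sigma^2\Delta_y\Delta_u$. Put $f=g_{\varphi\varphi}=h\Delta_u$ and $U=\ln f$. The Ernst reduction~\cite{Ernst} along $\partial_\varphi$ introduces a real twist potential $Y$ and complex potentials $Z$ and $\Psi$, with $\re Z=A_\varphi$ and $\im\Psi=\Phi$. The field equations become
\begin{gather}
\dd\varpi=\frac{\star\Theta}{f^2},\qquad \Theta\equiv\dd Y-2\,\im(\bar Z\dd Z),
\label{eq:E1}\\
E\equiv\dd\Psi+iZ\,\dd\varpi=\frac{\star\dd Z}{f},
\label{eq:E2}\\
\dd\star\dd U+\Theta\wedge\dd\varpi+2\,\dd\bar Z\wedge E=0 .
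\label{eq:E3}
\end{gather}
We also need the trace of the reduced Einstein equations over the $(y,u)$ plane. For $\Gamma=\ln(f\Sigma)$ it reads
\begin{equation}
\sigma\Big[\partial_y(\Delta_y\partial_y\Gamma-y\Gamma)+\partial_u(\Delta_u\partial_u\Gamma+u\Gamma)\Big]\dd y\wedge\dd u
=-\frac12\left[\dd U\wedge\star\dd U+\frac{\Theta\wedge\star\Theta}{f^2}+\frac{4\,\dd\bar Z\wedge\star\dd Z}{f}\right].
\label{eq:E4}
\end{equation}

We first check that the potentials are smooth up to $\partial\mathcal S$. Inverting \eqref{eq:E1} and \eqref{eq:E2} gives $\Theta=-f^2\star\dd\varpi/W^2$ and $\im\dd Z=-f\star(\dd\Phi+A_\varphi\dd\varpi)/W^2$. For any one-form $\alpha$,
\begin{equation}
\frac{f\star\alpha}{W^2}=\frac h\sigma\left(\alpha_y\,\dd u-\frac{\Delta_u}{\Delta_y}\alpha_u\,\dd y\right),\qquad
\frac{\star\alpha}{f}=\frac\sigma h\left(\frac{\Delta_y}{\Delta_u}\alpha_y\,\dd u-\alpha_u\,\dd y\right).
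\label{eq:smooth}
\end{equation}
By (R2) and the first formula, $\Theta$ and $\im\dd Z$ are smooth and have zero pullback to the axis. By (R3) and the second, $\re E$ is smooth and has zero pullback to the horizons. As $\mathcal S$ is simply connected, $Z$, $Y$ and $\Psi$ are smooth functions on it. The potentials $Z$ and $Y$ are constant on each half of the axis, while $\varpi$ and $\Psi$ are constant on each horizon. We choose the additive constants so that
\begin{equation}
Z\big|_{u=\pm1}=\pm Z_0,\qquad Y\big|_{u=\pm1}=\pm4J,\qquad q^2\equiv|Z_0|^2 .
\label{eq:charges}
\end{equation}
These are the standard conserved charges. The electric and magnetic charges are $\im Z_0$ and $\re Z_0$. The angular momentum $J$ is the Komar integral $\frac18\int\Theta$ along a meridian plus its electromagnetic completion.

For a function $G$ that is constant on each horizon, let $[G]=G|_{y=-1}-G|_{y=1}$. If $F$ takes constant values $F_N$ and $F_S$ at $u=1$ and $u=-1$, Stokes' theorem gives
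\begin{equation}
\int_{\mathcal S}\dd F\wedge\dd G=(F_N-F_S)\,[G].
\label{eq:S1}
\end{equation}
The form $\star\dd U$ is smooth. Its pullback vanishes on the horizons and equals $\pm2\sigma\,\dd y$ at $u=\pm1$. Hence, for any smooth $F$,
\begin{equation}
\int_{\mathcal S}\dd(F\star\dd U)=-2\sigma\int_{-1}^1\big(F|_{u=1}+F|_{u=-1}\big)\,\dd y .
\label{eq:S2}
\end{equation}

We apply these formulas to three identities. First, $\dd\bar Z\wedge E=\dd\bar Z\wedge\star\dd Z/f$ is real, so that
\begin{equation}
\dd\bar Z\wedge\dd\Psi-\dd Z\wedge\dd\bar\Psi+i\,\dd|Z|^2\wedge\dd\varpi=0 .
\label{eq:I1}
\end{equation}
Second, the terms $\im(\bar Z\dd Z)\wedge\dd\varpi$ cancel in the real part of \eqref{eq:E3}, which leaves
\begin{equation}
\dd\star\dd U+\dd Y\wedge\dd\varpi+2\,\re(\dd\bar Z\wedge\dd\Psi)=0 .
\label{eq:I2}
\end{equation}
Third, we have $\dd Z\wedge\star\dd U=\dd f\wedge E$ and $f\,\dd E=if\,\dd Z\wedge\dd\varpi=i\Theta\wedge E$. Using \eqref{eq:I2},
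\begin{align}
\dd(Z\star\dd U-fE)&=Z\,\dd\star\dd U-i\Theta\wedge E\notag\\
&=(\bar Z\dd Z-2Z\dd\bar Z-i\,\dd Y)\wedge\dd\Psi-Z\,\dd Z\wedge\dd\bar\Psi+iZ(\bar Z\dd Z-Z\dd\bar Z)\wedge\dd\varpi .
\end{align}
Adding $3Z$ times \eqref{eq:I1} makes each coefficient an exact form,
\begin{equation}
\dd(Z\star\dd U-fE)=\dd(|Z|^2-iY)\wedge\dd\Psi-2\,\dd(Z^2)\wedge\dd\bar\Psi+2i\,\dd(Z^2\bar Z)\wedge\dd\varpi .
\label{eq:I3}
\end{equation}
The left side integrates to zero, because $Z_N+Z_S=0$ and $fE$ has zero pullback to all four edges. The integrals of \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3} are therefore
\begin{equation}
\im(\bar Z_0[\Psi])=0,\qquad 2J[\varpi]+\re(\bar Z_0[\Psi])=2\sigma,\qquad 2J[\Psi]=q^2Z_0[\varpi].
\end{equation}
The middle equation is the difference of two Smarr formulas, and it shows that $J$ and $q$ cannot both vanish. The unique solution of the three equations is
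\begin{equation}
\Omega_--\Omega_+=\frac{4\sigma J}{4J^2+q^4},\qquad [\Psi]=\frac{2\sigma q^2Z_0}{4J^2+q^4}.
\label{eq:sumrules}
\end{equation}
These relations hold for every two-horizon solution.

We turn to the areas. Let $\delta$ be the derivative at fixed $(y,u)$ along a family of two-horizon solutions, with $t$ scaled so that $\delta\sigma=0$. Both $\delta U=\delta\ln h$ and $\delta\Gamma=\delta\ln(h\Sigma)$ are smooth on $\mathcal S$. On the horizons $\delta\Gamma=2\,\delta\ln\cA_\pm$, and on the axis $\delta\Gamma=2\,\delta U-2\,\delta\ln\nu_{N,S}$. The variation of the left side of \eqref{eq:E4} thus integrates to
\begin{equation}
-4\sigma\,\delta\ln(\nu\cA_+\cA_-)+2\sigma\mathcal I,\qquad \mathcal I=\int_{-1}^1\big(\delta U|_{u=1}+\delta U|_{u=-1}\big)\,\dd y .
\label{eq:V1}
\end{equation}
By \eqref{eq:E3}, the variation of the right side is
\begin{align}
&-\dd(\delta U\star\dd U)-\delta\Theta\wedge\dd\varpi-4\,\re(\dd\delta\bar Z\wedge E)\notag\\
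&\qquad=-\dd(\delta U\star\dd U)-\dd\big(\delta Y+2\,\im(\bar Z\delta Z)\big)\wedge\dd\varpi-4\,\re(\dd\delta\bar Z\wedge\dd\Psi).
\end{align}
Since $\bar Z\delta Z$ has the same value at $u=\pm1$, this integrates to
\begin{equation}
2\sigma\mathcal I-8[\varpi]\,\delta J-8\,\re([\Psi]\,\delta\bar Z_0).
\label{eq:V2}
\end{equation}
The term $\mathcal I$, which depends on the details of the external field, cancels between \eqref{eq:V1} and \eqref{eq:V2}. Inserting \eqref{eq:sumrules} gives
\begin{equation}
\delta\ln(\nu\cA_+\cA_-)=\delta\ln(4J^2+q^4).
\end{equation}
The integration constant is fixed by Kerr--Newman, so every immersed black hole obeys
\begin{equation}
\nu\,\cA_+\cA_-=16\pi^2(4J^2+q^4).
\label{eq:product}
\end{equation}
The last step is a local version of the argument in~\cite{CLZ}, where the first laws of the two horizons are subtracted. Here no mass has to be defined.

For a regular axis, \eqref{eq:product} is the formula of Ansorg and Hennig, and conical corrections were noticed in particular solutions in~\cite{Golchin}. The theorem of~\cite{AH,HA}, obtained by soliton methods, also offers an alternative to our hypotheses. It concerns a non-degenerate stationary axisymmetric black hole with arbitrary surrounding matter, electrovacuum and analytic near its event horizon, with a regular axis and no magnetic charge. It states that if $(J,q)\ne(0,0)$, the solution extends regularly to an inner horizon at $y=-1$ and satisfies \eqref{eq:product} with $\nu=1$. Since we use only (R1)--(R3) and \eqref{eq:product} below, our conclusions also hold for all such black holes, whether or not they are connected to Kerr--Newman.

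\section{Hidden conformal symmetry and Cardy entropy}
\label{sec:CFT}

For the metric \eqref{eq:general} one has $\sqrt{-g}=\sigma\Sigma$, and the scalar wave operator is
\begin{equation}
\Sigma\,\Box=\partial_y\Delta_y\partial_y+\partial_u\Delta_u\partial_u+\frac{\Sigma}{h\Delta_u}\partial_\varphi^2-\frac{V^2}{\Delta_y},\qquad
V=\frac{\sqrt{h\Sigma}}{\sigma}(\partial_t+\varpi\,\partial_\varphi).
\end{equation}
In general it does not separate. However, (R2) and \eqref{eq:kA} show that $V$ reduces on the horizons to the Killing vectors $n_\pm=\xi_\pm/\kappa_\pm$, so the residues at $y=\pm1$ do not depend on $u$. In the same way, the residues at $u=\pm1$ do not depend on $y$. This gives the exact decomposition
\begin{equation}
\Sigma\,\Box=\mathcal H^2+\mathcal L+\cU,
\label{eq:split}
\end{equation}
where
\begin{align}
\mathcal H^2&=\partial_y\Delta_y\partial_y-\frac{n_+^2}{2(y-1)}+\frac{n_-^2}{2(y+1)},
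\label{eq:H}\\
\mathcal L&=\partial_u\Delta_u\partial_u+\left[\frac1{2\nu_N^2(1-u)}+\frac1{2\nu_S^2(1+u)}\right]\partial_\varphi^2,\\
\cU&=\frac1{\Delta_u}\left[\frac\Sigma h-\frac{1+u}{2\nu_N^2}-\frac{1-u}{2\nu_S^2}\right]\partial_\varphi^2-\frac1{\Delta_y}\left[V^2-\frac{1+y}2n_+^2-\frac{1-y}2n_-^2\right].
\label{eq:U}
\end{align}
Each bracket in \eqref{eq:U} vanishes at the zeros of its denominator. On a mode $e^{-i\omega t+im\varphi}$, the operator $\cU$ is therefore multiplication by a function that is smooth on both horizons and on the axis. All failure of separability is contained in this function.

From now on let $J\neq0$, and orient $\varphi$ so that $J>0$. Then $\Omega_->\Omega_+$ by \eqref{eq:sumrules}, and we can define
\begin{equation}
\tau_+=\frac{\kappa_+(\Omega_-t-\varphi)}{\Omega_--\Omega_+},\qquad
\tau_-=\frac{\kappa_-(\varphi-\Omega_+t)}{\Omega_--\Omega_+},
\end{equation}
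for which $n_\pm=\partial/\partial\tau_\pm$. Following~\cite{CMS}, we introduce for $y>1$ the conformal coordinates
\begin{equation}
w^\pm=\sqrt{\frac{y-1}{y+1}}\;e^{\tau_-\pm\tau_+},\qquad z=\sqrt{\frac2{y+1}}\;e^{\tau_-}.
\label{eq:conf}
\end{equation}
They satisfy
\begin{equation}
\frac{\dd w^+\dd w^-+\dd z^2}{z^2}=\frac{\dd y^2}{4\Delta_y}-\frac{y-1}2\,\dd\tau_+^2+\frac{y+1}2\,\dd\tau_-^2 .
\end{equation}
The Laplacian of the right side is $4\mathcal H^2$. With $\partial_\pm=\partial/\partial w^\pm$, it follows that
\begin{equation}
\mathcal H^2=\tfrac14(z^2\partial_z^2-z\partial_z)+z^2\partial_+\partial_- .
\end{equation}
This is the Casimir $-H_0^2+\frac12(H_1H_{-1}+H_{-1}H_1)$ of the $SL(2,\mathbb R)$ algebra
\begin{equation}
H_1=i\partial_+,\qquad H_0=i\big(w^+\partial_++\tfrac12z\partial_z\big),\qquad H_{-1}=i\big((w^+)^2\partial_++w^+z\partial_z-z^2\partial_-\big),
\end{equation}
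and also of the commuting copy obtained from $w^+\leftrightarrow w^-$. In terms of the corotating angle $\tilde\varphi=\varphi-\Omega_+t$, the exponents in \eqref{eq:conf} are
\begin{equation}
\tau_-+\tau_+=2\pi T_R\,\tilde\varphi+\kappa_+t,\qquad \tau_--\tau_+=2\pi T_L\,\tilde\varphi-\kappa_+t,
\end{equation}
with
\begin{equation}
T_{L,R}=\frac{\kappa_-\pm\kappa_+}{2\pi(\Omega_--\Omega_+)} .
\label{eq:Tdef}
\end{equation}
The identification $\varphi\sim\varphi+2\pi$ multiplies $w^+$ by $e^{4\pi^2T_R}$ and $w^-$ by $e^{4\pi^2T_L}$. As in~\cite{CMS}, it breaks the symmetry to $U(1)\times U(1)$ and identifies $T_{L,R}$ as the CFT temperatures.

There is no freedom in this identification. If $n_\pm$ in \eqref{eq:H} are replaced by other constant combinations of $\partial_t$ and $\partial_\varphi$, then $\cU$ acquires a pole, unless the replacement is a change of sign. Sign changes only exchange the two sectors or reverse both temperatures. Moreover, \eqref{eq:Tdef} is unaffected by a rescaling of $t$ or a passage to a rigidly rotating frame. The absence of a preferred time translation in an external field~\cite{HCW} therefore does not affect $T_{L,R}$.

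We can now use Section~\ref{sec:relations}. Let $S_\pm=\cA_\pm/4$, so that $S_+=S_{\rm BH}$. Equations \eqref{eq:kA} and \eqref{eq:product} give
\begin{equation}
\kappa_-\pm\kappa_+=4\pi\sigma\,\frac{\cA_+\pm\cA_-}{\cA_+\cA_-}=\frac{\sigma\nu\,(S_+\pm S_-)}{\pi(4J^2+q^4)} .
\end{equation}
Dividing by $\Omega_--\Omega_+$ from \eqref{eq:sumrules}, we find
\begin{equation}
T_{L,R}=\frac{\nu\,(S_+\pm S_-)}{8\pi^2J}=\frac1{8\pi^2J}\left[\nu S_{\rm BH}\pm\frac{\pi^2(4J^2+q^4)}{S_{\rm BH}}\right].
\label{eq:T}
\end{equation}
The last expression involves only quantities measured on the event horizon. The temperature $T_R$ is positive exactly when $S_+>S_-$, as is the case in all examples of Section~\ref{sec:examples}.

For the central charges we use the following result of~\cite{Chen}, which generalizes~\cite{HHPS}. Near a bifurcate axisymmetric Killing horizon of area $\cA_+$, let $\varrho$ be the Rindler distance from the bifurcation surface. For any $T_L$ and $T_R$, set
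\begin{equation}
\hat w^+=\varrho\,e^{2\pi T_R\tilde\varphi+\kappa_+t},\qquad
\hat w^-=\varrho\,e^{2\pi T_L\tilde\varphi-\kappa_+t},\qquad
\hat z=e^{\pi(T_L+T_R)\tilde\varphi}.
\label{eq:hat}
\end{equation}
The vector fields
\begin{equation}
\zeta_n=\varepsilon_n\,\partial_{\hat w^+}+\tfrac12\varepsilon_n'\,\hat z\,\partial_{\hat z},\qquad
\varepsilon_n=2\pi T_R\,(\hat w^+)^{1+\frac{in}{2\pi T_R}},
\end{equation}
and their left-moving counterparts form two commuting Witt algebras. With the Wald--Zoupas term included, their gravitational charges form Virasoro algebras with
\begin{equation}
c_L=c_R=\frac{3\cA_+}{4\pi^2(T_L+T_R)}
\label{eq:cChen}
\end{equation}
(Eq.~(31) and Section~V of~\cite{Chen}). The central charge is read from the $n^3$ term in the bracket of the modes $n$ and $-n$. This term depends only on the Rindler expansion of the metric and receives nothing from the Ricci tensor. If there are conical singularities, we take the charge integrals over the smooth part of the horizon.

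The Maxwell field does not change \eqref{eq:cChen}, just as for Kerr--Newman~\cite{HPS}. For a diffeomorphism $\zeta$ accompanied by a gauge transformation $\lambda$, its surface charge consists of terms proportional to $(\iota_\zeta A+\lambda)\,\delta{*F}$ and $\delta A\wedge\iota_\zeta{*F}$~\cite{CMN}, where $F=\dd A$. We make the gauge-covariant choice $\lambda=-\iota_\zeta A$. It removes the first term and gives $\delta_\zeta A=\iota_\zeta F$. The Maxwell contribution to the bracket is then proportional to
\begin{equation}
\oint\iota_{\zeta_{-n}}F\wedge\iota_{\zeta_n}{*F}.
\end{equation}
Each $\zeta_n$ is the phase $(\hat w^+)^{in/2\pi T_R}$ times a regular vector field of first degree in $n$. The two phases cancel, so the integral is at most quadratic in $n$ and has no $n^3$ term.

We now give the coordinates \eqref{eq:hat} the same dependence on $t$ and $\varphi$ as the coordinates \eqref{eq:conf} selected by the wave operator. Equation \eqref{eq:T} gives $T_L+T_R=\nu\cA_+/16\pi^2J$, so the area cancels from \eqref{eq:cChen}:
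\begin{equation}
c_L=c_R=\frac{12J}{\nu_N\nu_S}.
\label{eq:c}
\end{equation}
The Cardy formula then yields
\begin{equation}
S_{\rm CFT}=\frac{\pi^2}3(c_LT_L+c_RT_R)=\frac{S_++S_-}2+\frac{S_+-S_-}2=S_{\rm BH}.
\label{eq:Cardy}
\end{equation}
Equations \eqref{eq:T}, \eqref{eq:c} and \eqref{eq:Cardy} are our main result. They hold for every immersed black hole with $J>0$, and for every black hole with $J>0$ covered by the Ansorg--Hennig theorem.

Formula \eqref{eq:cChen} would reproduce the entropy for any choice of temperatures, so the matching alone is not a test. The test is that the temperatures dictated by the wave operator give a central charge that depends neither on the distance from extremality nor, at fixed $J$ and $\nu$, on the external field. Equivalently, for a regular axis one may take $c=12J$ from the extremal throat, as in~\cite{CMS}. Then \eqref{eq:Cardy} follows from \eqref{eq:T} with no use of \eqref{eq:cChen}.

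No term of the wave equation has been dropped in this derivation. If one also wants its solutions to form $SL(2,\mathbb R)\times SL(2,\mathbb R)$ representations, the $y$-dependence of $\cU$ must be negligible, as it must be for Kerr. On a bounded range of $y$ this happens in at least three regimes. In any background, $\cU=O(\omega^2)$ for axisymmetric modes. In Kerr--BR, $\cU=\omega^2(r^2+2Mr+4M^2+a^2u^2)+O(B^2)$, which is small for weak fields and low frequencies. Finally, for any $B$, near-extremal Kerr--BR modes with $\omega-m\Omega_+=O(s)$ have $\cU=\cU_0(u)+O(s)$, as shown in the Appendix. The function $\cU_0$ only shifts the angular eigenvalue.

\section{Black holes in Bertotti--Robinson and Melvin fields}
\label{sec:examples}

For Kerr--BR, the relations $\eta(r_++r_-)=2I_2\mu$ and $\eta\,r_+r_-=a^2$ imply
\begin{equation}
\eta^2N_+N_-=C^{-2},\qquad \eta^2(r_+^2+a^2)(r_-^2+a^2)=I_2^2a^2\mu^2(4+B^4a^2\mu^2).
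\end{equation}
Hence \eqref{eq:KBRdata} gives
\begin{equation}
\frac{\cA_+\cA_-}{16\pi^2}=C^4I_2^2a^2\mu^2(4+B^4a^2\mu^2),\qquad
\Omega_--\Omega_+=\frac{4s}{CI_2a\mu\,(4+B^4a^2\mu^2)} .
\end{equation}
With $\sigma=Cs$, Eqs.~\eqref{eq:sumrules} and \eqref{eq:product} can be solved for the charges,
\begin{equation}
J=\frac{a\mu}{I_2(1+B^2\mu^2)^2},\qquad q^2=\frac{B^2a^2\mu^2}{I_2(1+B^2\mu^2)^2}.
\label{eq:Jq}
\end{equation}
These agree with Eqs.~(27) and (28) of~\cite{HCW}, which were computed from surface integrals. This is an independent check of Section~\ref{sec:relations}. The same relations for $r_\pm$ give
\begin{equation}
S_++S_-=2\pi C^3I_2^2\mu^2\big[2+B^2a^2(1+B^2\mu^2)\big],\qquad S_+-S_-=4\pi C^3I_2^2\mu s .
\end{equation}
The CFT data of the non-extremal Kerr--BR black hole are therefore
\begin{equation}
c_L=c_R=\frac{12a\mu}{I_2(1+B^2\mu^2)^2},\qquad
T_L=\frac{\mu}{2\pi a}\left[\frac1{1+B^2\mu^2}+\frac{B^2a^2}2\right],\qquad
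T_R=\frac{s}{2\pi a(1+B^2\mu^2)} .
\label{eq:KBRCFT}
\end{equation}
For $B=0$ these are the Kerr values of~\cite{CMS,HHPS}. For $s\to0$ one has $\mu=a/\sqrt{I_2}$ and $1+B^2\mu^2=1/I_2$, so that
\begin{equation}
c_L=12a^2\sqrt{1-B^2a^2},\qquad T_L=\frac{2-B^2a^2}{4\pi\sqrt{1-B^2a^2}},\qquad T_R=0 .
\end{equation}
These are the values obtained in~\cite{Siahaan} from the asymptotic symmetries of the throat. In particular, the product of the twist parameter and the effective angular momentum introduced there is the conserved charge $J$.

We next add a Melvin field of strength $b$ by a Harrison transformation~\cite{Harrison}, the method used to combine the two backgrounds in~\cite{AstorinoBRM}. The seed \eqref{eq:KBRA} has $Z_0=iq$, where $q$ now denotes the signed electric charge. With the Ernst potential $\cE=f+|Z|^2+iY$, the transformation is
\begin{equation}
\Lambda=1+bZ+\tfrac14b^2\cE,\qquad \cE'=\frac\cE\Lambda,\qquad Z'=\frac{Z+\frac12b\cE}\Lambda,\qquad f'=\frac f{|\Lambda|^2},\qquad \Sigma'=|\Lambda|^2\Sigma .
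\end{equation}
On the two halves of the axis $\Lambda$ takes the constant values $\Lambda_0$ and $\bar\Lambda_0$, where
\begin{equation}
\Lambda_0=1+\tfrac14b^2q^2+ib(q+bJ).
\end{equation}
Off the axis $\re\Lambda=|1+\frac12bZ|^2+\frac14b^2f>0$, so $\Lambda$ never vanishes. The new twist form is $\Theta'=(\Theta-2f\,\dd\arg\Lambda)/|\Lambda|^2$. Like $\Theta$, it has components $\Theta'_y=O(\Delta_u^2)$ and $\Theta'_u=O(\Delta_u)$. Together with \eqref{eq:smooth}, this shows that $\star\Theta'/f'^2$ and $\star\dd Z'/f'$ are smooth and have zero pullback to the horizons. Thus (R1)--(R3) hold for all $b$, and the new solution is an immersed black hole.

Its conical factors are $\nu_N=\nu_S=|\Lambda_0|^{-2}$. We remove them by setting $\varphi=|\Lambda_0|^2\varphi'$ and giving $\varphi'$ the period $2\pi$. This multiplies $Z'$ and both areas by $|\Lambda_0|^2$, and $\cE'$ by $|\Lambda_0|^4$. To find the new charges, note that
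\begin{equation}
\cE_N+\bar\cE_S-2Z_N\bar Z_S=4(q^2+2iJ)
\end{equation}
is independent of the additive constants in the potentials. The Harrison transformation divides the left side by $\Lambda_N\bar\Lambda_S=\Lambda_0^2$. Including the rescaling, we obtain $q'^2+2iJ'=\bar\Lambda_0^2(q^2+2iJ)$, and hence
\begin{equation}
J'=J-bq^3-\tfrac32b^2Jq^2-\tfrac14b^3q(8J^2+q^4)-\tfrac1{16}b^4J(16J^2+3q^4).
\end{equation}
This is the polynomial known for a Kerr--Newman seed~\cite{GPP}, now evaluated on \eqref{eq:Jq}. Whenever $J'\ne0$, the rotating black hole in the combined BR and Melvin fields has
\begin{equation}
c_L'=c_R'=12|J'|,\qquad T'_{L,R}=\frac{|\Lambda_0|^2J}{|J'|}\,T_{L,R},\qquad S'_{\rm CFT}=|\Lambda_0|^2S_+=S'_{\rm BH},
\end{equation}
with $T_{L,R}$ given by \eqref{eq:KBRCFT}. The absolute values account for reversing $\varphi'$ when $J'<0$. Setting $B=0$ gives the non-extremal Melvin--Kerr black hole at any field strength, with $c_{L,R}=12Ma\,|1-b^4M^2a^2|$.

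\section{Conclusion}

We have obtained the temperatures and central charges of the Kerr/CFT correspondence for non-extremal Einstein--Maxwell black holes in stationary axisymmetric external fields. The zeroth law makes the horizon poles of the wave operator those of an $SL(2,\mathbb R)$ Casimir, and the field equations between the horizons reduce the resulting temperatures to \eqref{eq:T}. For a regular axis the central charges are $12J$. A Kerr--BR black hole thus has the same CFT data as the Kerr--Newman black hole with the same entropy, angular momentum and charge. The dependence on $B$ found at extremality in~\cite{Siahaan} arises entirely from the relation between these quantities and the parameters of the metric.

The decomposition \eqref{eq:split} and the temperatures \eqref{eq:T} are exact classical statements. The central charges rest in addition on the Wald--Zoupas prescription of~\cite{HHPS,Chen}. As elsewhere in the Kerr/CFT literature, reading \eqref{eq:Cardy} as a count of states assumes that a dual CFT exists and that the Cardy formula applies to it. We have not established either assumption.

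Two extensions appear natural. When $J=0$ the rotational description degenerates. For a purely electric charge, \eqref{eq:sumrules} gives $(\kappa_-\pm\kappa_+)/[2\pi(\Phi_--\Phi_+)]=\nu(S_+\pm S_-)/(4\pi^2q^3)$. This suggests a second description with central charge $6q^3/\nu$, in line with~\cite{HMNS}, whose charge algebra remains to be constructed. It would also be interesting to include a NUT charge or a cosmological constant, for which the axis conditions or the Ernst reduction used here must be modified.

\appendix

\section{Spheroidal coordinates for Kerr--BR}

Let $\beta=B^2s^2$ and define
\begin{equation}
v=\frac{\sqrt{I_2}\,(r-\mu)}{s\sqrt N},\qquad K=1-\beta(v^2-1),\qquad D=1-\beta(v^2-1)x^2 .
\end{equation}
Then $\Delta=s^2N(v^2-1)$, $\Omega^2=ND$, $K=I_2(1+B^2\mu r)^2/N$ and $\dd v=\sqrt K\,\dd r/(sN)$. Thus $v$ increases from $-1$ to $1$ as $r$ runs from $r_-$ to $r_+$, and
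\begin{equation}
\frac{\dd r^2}{Q}=\frac{\dd v^2}{K(v^2-1)} .
\end{equation}
The spheroidal coordinates are
\begin{equation}
y=\frac v{\sqrt D},\qquad u=x\sqrt{\frac KD},\qquad\text{so that}\qquad \Delta_y=\frac{(v^2-1)P}D,\qquad \Delta_u=\frac{\Delta_x}D .
\label{eq:yu}
\end{equation}
The determinant of the $(t,\varphi)$ block of \eqref{eq:KBR} is $-C^2QP\Delta_x/\Omega^4=-C^2s^2\Delta_y\Delta_u$, which gives $\sigma=Cs$. Differentiating \eqref{eq:yu},
\begin{equation}
D^{3/2}\dd y=P\,\dd v+\beta vx(v^2-1)\,\dd x,\qquad D^{3/2}\sqrt K\,\dd u=-\beta vx\Delta_x\,\dd v+K\,\dd x .
\end{equation}
The cross terms cancel in the combination
\begin{equation}
\frac{\dd y^2}{\Delta_y}+\frac{\dd u^2}{\Delta_u}=\frac\Xi{D^2}\left[\frac{\dd r^2}Q+\frac{\dd x^2}{P\Delta_x}\right],\qquad
\Xi=KP-\beta^2v^2x^2(1-v^2)\Delta_x .
\end{equation}
The Jacobian of $(v,x)\mapsto(y,u)$ is $\Xi/(D^3\sqrt K)$. On the square $|v|,|x|\le1$ we have $D\ge1$, $K>\beta(1-v^2)$ and $P>\beta x^2$, so $\Xi>0$. By \eqref{eq:yu}, the map sends the interior to the interior and each edge monotonically onto the corresponding edge. It is therefore a diffeomorphism onto $\mathcal S$, and it extends slightly beyond $y=1$.

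The metric now has the form \eqref{eq:general}. With $\mathcal R=P(r^2+a^2)^2-a^2Q\Delta_x$,
\begin{equation}
\Sigma=\frac{\rho^2D}{N\Xi},\qquad h=\frac{C^2\mathcal R}{N\rho^2},\qquad \varpi=\frac{a\,[P(r^2+a^2)-Q]}{C\mathcal R}.
\end{equation}
Between the horizons $r>0$ and $Q\le0$, so $\rho^2$, $\Omega^2$ and $\mathcal R$ are positive. These functions and the potential \eqref{eq:KBRA} are then smooth, which is (R1). On the horizons $D=K=1$ and $\Xi=P$, so $\varpi=\Omega_\pm$ and $h\Sigma=C^2(r_\pm^2+a^2)^2/N_\pm^2$. There $\Omega=\sqrt{N_\pm}$ is constant, and only the last term of \eqref{eq:KBRA} contributes to $\Phi=-\iota_{\xi_\pm}A$. This proves (R2). On the axis $D=K$ and $\Xi=K/C$, so $h=\Sigma=C(r^2+a^2)/N$. Also $\Omega=\sqrt{I_2}(1+B^2\mu r)$ there, which gives $A_\varphi=0$. This proves (R3) with $\nu_N=\nu_S=1$.

Finally, on a mode $e^{-i\omega t+im\varphi}$ the terms of $\Sigma\,\Box$ without $y$ or $u$ derivatives are
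\begin{equation}
\frac D\Xi\left[\frac P{\Delta_y}\left(\frac{(r^2+a^2)\omega-am/C}{sN}\right)^2-\frac{(a\omega\Delta_x-m/C)^2}{P\Delta_u}\right].
\end{equation}
This is smooth in $B^2$, and at $B=0$ subtracting the poles leaves $\cU=\omega^2(r^2+2Mr+4M^2+a^2u^2)$. Now fix $(a,B,m)$ and put $\omega=m\Omega_++s\hat\omega$ with $\hat\omega$ fixed. Since $r-\mu=sv\sqrt{N/I_2}$, the large parenthesis is smooth in $s$ and becomes an affine function of $y$ at $s=0$. In the same limit $D,P,\Xi\to1$ and $x\to u$. The first term then consists of the horizon poles and a constant, and the second depends only on $u$. Hence $\cU=\cU_0(u)+O(s)$ on bounded ranges of $y$.

\begin{thebibliography}{99}

\bibitem{ErnstWild} F.~J.~Ernst and W.~J.~Wild, J. Math. Phys. {\bf 17} (1976) 182.

\bibitem{PO} J.~Podolsk\'y and H.~Ovcharenko, Phys. Rev. Lett. {\bf 135} (2025) 181401, arXiv:2507.05199.

\bibitem{OP} H.~Ovcharenko and J.~Podolsk\'y, ``Kerr-Newman and genuine Kerr black holes in the Bertotti-Robinson magnetic field,'' arXiv:2608.21672.

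\bibitem{AstorinoBRM} M.~Astorino, Phys. Rev. D {\bf 112} (2025) 104077, arXiv:2508.12908.

\bibitem{HCW} L.~Hu, R.-G.~Cai and S.-J.~Wang, ``Thermodynamics of Kerr-Bertotti-Robinson black hole,'' arXiv:2603.18821.

\bibitem{KOP} D.~Kubiz\v n\'ak, H.~Ovcharenko and J.~Podolsk\'y, ``Thermodynamics of genuine Kerr-Bertotti-Robinson black holes,'' arXiv:2608.22292.

\bibitem{ZZC} Z.~Zhang, Z.~Zhang and B.~Chen, ``Thermodynamics of Kerr-Newman-Bertotti-Robinson black holes,'' arXiv:2609.09816.

\bibitem{GHSS} M.~Guica, T.~Hartman, W.~Song and A.~Strominger, Phys. Rev. D {\bf 80} (2009) 124008, arXiv:0809.4266.

\bibitem{HMNS} T.~Hartman, K.~Murata, T.~Nishioka and A.~Strominger, JHEP {\bf 04} (2009) 019, arXiv:0811.4393.

\bibitem{SiahaanMelvin} H.~M.~Siahaan, ``Magnetized Kerr/CFT correspondence,'' arXiv:1508.01152.

\bibitem{AstorinoMelvin} M.~Astorino, ``Magnetised Kerr/CFT correspondence,'' arXiv:1508.01583.

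\bibitem{Siahaan} H.~M.~Siahaan, ``Kerr-Bertotti-Robinson spacetime and the Kerr/CFT correspondence,'' Nucl. Phys. B {\bf 1028} (2026) 117514, arXiv:2512.12533.

\bibitem{SiahaanMeissner} H.~M.~Siahaan, ``Meissner effect in Kerr--Bertotti--Robinson spacetime,'' arXiv:2603.00653.

\bibitem{Albalahi} A.~M.~Albalahi, M.~Rizwan, A.~E.~Hamza, Z.~Yousaf and A.~Ali, ``Exact horizon fluxes, NHEK throat and the Meissner effect of genuine Kerr--Bertotti--Robinson black holes,'' arXiv:2612.05970.

\bibitem{Simple} ``A simple form of the Kerr-Newman and Reissner-Nordstr\"om black holes accelerating in a Bertotti-Robinson field,'' arXiv:2612.39650.

\bibitem{LP} J.~Lewandowski and T.~Paw{\l}owski, Class. Quant. Grav. {\bf 20} (2003) 587, arXiv:gr-qc/0208032.

\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, Class. Quant. Grav. {\bf 26} (2009) 055019, arXiv:0812.1576.

\bibitem{CMS} A.~Castro, A.~Maloney and A.~Strominger, Phys. Rev. D {\bf 82} (2010) 024008, arXiv:1004.0996.

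\bibitem{HHPS} S.~Haco, S.~W.~Hawking, M.~J.~Perry and A.~Strominger, JHEP {\bf 12} (2018) 098, arXiv:1810.01847.

\bibitem{WangLiu} Y.-Q.~Wang and Y.-X.~Liu, JHEP {\bf 08} (2010) 087, arXiv:1004.4661.

\bibitem{HPS} S.~Haco, M.~J.~Perry and A.~Strominger, ``Kerr-Newman black hole entropy and soft hair,'' arXiv:1902.02247.

\bibitem{SiahaanAcc} H.~M.~Siahaan, ``Hidden conformal symmetry for the accelerating Kerr black holes,'' arXiv:1805.07789.

\bibitem{SiahaanKK} H.~M.~Siahaan, ``Magnetized black holes in Kaluza-Klein theory and the Kerr/CFT correspondence,'' arXiv:2504.12786.

\bibitem{Gray} F.~Gray, D.~Kubiz\v n\'ak, H.~Ovcharenko and J.~Podolsk\'y, Phys. Rev. D {\bf 113} (2026) 044050, arXiv:2511.21538.

\bibitem{Zhou} Y.-S.~Zhou, L.-B.~Wu, M.-F.~Ji, W.-T.~Fu, L.-M.~Cao and R.-G.~Cai, ``Global structure and stability of Kerr-Bertotti-Robinson spacetime,'' arXiv:2609.07602.

\bibitem{Chen} L.-Q.~Chen, W.~Z.~Chua, S.~Liu, A.~J.~Speranza and B.~de~S.~L.~Torres, ``Virasoro hair and entropy for axisymmetric Killing horizons,'' Phys. Rev. Lett. {\bf 125} (2020) 241302, arXiv:2006.02430.

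\bibitem{CL} M.~Cveti\v c and F.~Larsen, Nucl. Phys. B {\bf 506} (1997) 107, arXiv:hep-th/9706071.

\bibitem{CR} A.~Castro and M.~J.~Rodriguez, Phys. Rev. D {\bf 86} (2012) 024008, arXiv:1204.1284.

\bibitem{CLZ} B.~Chen, S.-X.~Liu and J.-J.~Zhang, JHEP {\bf 11} (2012) 017, arXiv:1206.2015.

\bibitem{CLMR} A.~Castro, J.~M.~Lapan, A.~Maloney and M.~J.~Rodriguez, Phys. Rev. D {\bf 88} (2013) 044003, arXiv:1303.0759.

\bibitem{AH} M.~Ansorg and J.~Hennig, Phys. Rev. Lett. {\bf 102} (2009) 221102, arXiv:0903.5405.

\bibitem{HA} J.~Hennig and M.~Ansorg, Ann. Henri Poincar\'e {\bf 10} (2009) 1075, arXiv:0904.2071, Theorem~7.1.

\bibitem{Ernst} F.~J.~Ernst, Phys. Rev. {\bf 168} (1968) 1415.

\bibitem{Golchin} H.~Golchin, ``Universality of area product: solutions with conical singularity,'' arXiv:1910.11449.

\bibitem{CMN} G.~Comp\`ere, K.~Murata and T.~Nishioka, JHEP {\bf 05} (2009) 077, arXiv:0902.1001.

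\bibitem{Harrison} B.~K.~Harrison, J. Math. Phys. {\bf 9} (1968) 1744.

\bibitem{GPP} G.~W.~Gibbons, Y.~Pang and C.~N.~Pope, Phys. Rev. D {\bf 89} (2014) 044029, arXiv:1310.3286.

\end{thebibliography}

\end{document}
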